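\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}

\title{Shadows and independent sets in graphs\\ with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs of order $n$ and minimum degree at least $d$, we bound the number of independent sets of one size in terms of the number of any smaller size. The bound holds for all $n$ and $d$, and extends theorems of Chase and of Chakraborti and Chen. It follows from an exact Kruskal--Katona theorem for set systems with bounded neighbourhoods. We also determine, for all $n$ and $d$, the largest possible probability that a random independent set has at least $t\geq3$ vertices.
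\end{abstract}

Write $i_k(G)$ for the number of independent $k$-sets in a graph $G$. For integers $0\leq d<n$, let $\cG_n(d)$ denote the class of $n$-vertex graphs in which every degree is at least $d$. Throughout, we put
\[ D=n-d \qquad\mbox{and}\qquad n=qD+r,\quad\mbox{where } 0\leq r<D. \]
Let $K(n,d)$ be the complete multipartite graph with $q$ parts of size $D$ and one part of size $r$. When $d\leq n/2$ this is $K_{d,n-d}$.

Settling a conjecture of Galvin~\cite{Gal}, Law and McDiarmid~\cite{LM} showed that $K_{d,n-d}$ maximizes $i_t$ over $\cG_n(d)$ for every $t\geq3$, provided that $d=o(n^{1/3})$ and $n$ is large. Gan, Loh and Sudakov~\cite{GLS} extended this to $d\leq n/2$, as conjectured by Engbers and Galvin~\cite{EG}, and Cutler and Radcliffe~\cite{CR} found the maximum total number of independent sets for all $n$ and $d$. Finally Chase~\cite{Chase}, using a reduction from~\cite{GLS}, proved that every $G\in\cG_n(d)$ satisfies
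\begin{equation}\label{E:chase}
i_t(G)\leq i_t(K(n,d))=q\binom Dt+\binom rt \qquad\mbox{for each } t\geq3.
\end{equation}
Chao and Dong~\cite{CD} gave another proof. (Much of this work is phrased in terms of cliques in the complement of $G$, which has maximum degree less than $D$.)

For fixed $D$, inequality~\eqref{E:chase} bounds $i_t$ in terms of $i_1$. Chakraborti and Chen~\cite{CC} found the best bound in terms of $i_2$. The corresponding problem for $i_s$ with general $s$ is the graph case of Question~3 of Kirsch and Radcliffe~\cite{KR}. They proved that
\begin{equation}\label{E:linear}
i_t(G)\leq i_s(G)\binom Dt\Big/\binom Ds \qquad (s\leq t\leq D),
\end{equation}
which is sharp at multiples of $\binom Ds$; see also Kirsch and Nir~\cite{KN}. Our first theorem extends the Chakraborti--Chen bound to every $s$.

To state it, let $2\leq s\leq D$. On dividing by $\binom Ds$ and taking the usual cascade expansion of the remainder, we can write each integer $N\geq0$ uniquely as
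\begin{equation}\label{E:expansion}
N=p\binom Ds+\binom{a_s}{s}+\binom{a_{s-1}}{s-1}+\cdots+\binom{a_u}{u},
\end{equation}
where $p\geq0$ and $D>a_s>\cdots>a_u\geq u\geq1$. The list $a_s,\ldots,a_u$ may be empty.

\begin{theorem}\label{T:main}
Let $G\in\cG_n(d)$ and $2\leq s<t\leq D$. If $i_s(G)\leq N$, where $N$ is as in~\eqref{E:expansion}, then
\[ i_t(G)\leq p\binom Dt+\binom{a_s}{t}+\binom{a_{s-1}}{t-1}+\cdots+\binom{a_u}{u+t-s}. \]
\end{theorem}

For $s\geq3$ this refines~\eqref{E:chase}. Taking $N=i_s(K(n,d))$ returns the bound $i_t(K(n,d))$, and smaller values of $N$ show how a shortfall at size $s$ is passed on to larger sizes. For example, if $G\in\cG_{19}(9)$ and $i_3(G)\leq140$, then $i_5(G)\leq258$, which is attained. Here \eqref{E:chase}, \eqref{E:linear} and the Kruskal--Katona theorem give $378$, $294$ and $277$ respectively.

To see how sharp the theorem is, suppose that $N\leq i_s(K(n,d))$; for $s\geq3$ this is no restriction. If the list $a_s,\ldots,a_u$ has at most two entries, the bound is attained in $\cG_n(d)$. Indeed, let the complement of $G$ consist of $p$ copies of $K_D$, a copy of $K_{a_s}$ with one further vertex joined to $a_{s-1}$ of its vertices, and isolated vertices (omitting the parts that correspond to absent entries). For a longer list, the same graph misses the bound by at most $\sum_{l=2}^{s-1}\binom{D-1-l}{t-l}\leq\binom{D-2}{t-2}$. We do not determine the exact maximum over graphs in that case: even with no condition on degrees, graphs need not attain the Kruskal--Katona bound~\cite{Fro}.

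For set systems we obtain the exact answer for every size. The \emph{shadow} $\partial\cF$ of a finite family $\cF$ of $t$-sets consists of the $(t-1)$-sets contained in members of $\cF$. Let $\partial_t(m)$ be the least possible size of the shadow of $m$ distinct $t$-sets. Call $\cF$ \emph{$D$-bounded} if, for each point $v$, the members containing $v$ together cover at most $D$ points. The independent $t$-sets of a graph in $\cG_n(d)$ form such a family.

\begin{theorem}\label{T:shadow}
Let $3\leq t\leq D$, and let $\cF$ be a $D$-bounded family of $t$-sets. If $|\cF|=p\binom Dt+b$, with integers $p\geq0$ and $0\leq b\leq\binom Dt$, then
\[ |\partial\cF|\geq p\binom D{t-1}+\partial_t(b). \]
\end{theorem}

Equality holds if we take all the $t$-subsets of $p$ disjoint $D$-sets, together with the first $b$ $t$-subsets, in colex order, of one more disjoint $D$-set. The case $t=3$ follows from~\cite{CC}. The statement is false for $t=2$, as the $4$-cycle shows with $D=3$.

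We turn to random independent sets. Let $X(G)$ be the number of vertices in a uniformly chosen independent set of $G$. Let $K^*(n,d)$ be the complete multipartite graph with $q$ parts of size $D$ and $r$ parts of size $1$. The inequalities in the next two theorems were proved in~\cite{LM} for $d=o(n^{1/3})$ and large $n$.

\begin{theorem}\label{T:tail}
Let $3\leq t\leq n-d$, and suppose that $(n,d,t)$ is neither $(9,4,3)$ nor $(11,5,3)$. Then every $G\in\cG_n(d)$ not isomorphic to $K^*(n,d)$ satisfies
\[ \pr(X(G)\geq t)<\pr(X(K^*(n,d))\geq t). \]
In the two excluded cases the maximum is attained by $K_{d,n-d}$ and not by $K^*(n,d)$.
\end{theorem}

\begin{theorem}\label{T:mean}
If $n-d\geq7$, then every $G\in\cG_n(d)$ not isomorphic to $K^*(n,d)$ satisfies $\E X(G)<\E X(K^*(n,d))$.
\end{theorem}

The number $7$ cannot be lowered, since $\E X(K_{5,6})=272/95$ exceeds $\E X(K^*(11,5))=197/69$.

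Most of the work lies in Theorem~\ref{T:shadow}. Chase's idea was to delete a closed neighbourhood which meets few cliques. We start from such a neighbourhood, and find inside it a set whose deletion removes a large enough part of the shadow. This is done in Lemma~\ref{L:removal}, which needs two numerical lemmas. Theorems~\ref{T:tail} and~\ref{T:mean} then follow from one more lemma, on linear combinations of the numbers $i_k(G)$.

We use the Kruskal--Katona theorem~\cite{Kat,Kru} in the following form. The first $m$ $k$-sets in colex order have a shadow of size $\partial_k(m)$, and this shadow is again an initial segment. If $m$ has cascade expansion $\sum_{j=u}^k\binom{a_j}{j}$, then $\partial_k(m)=\sum_j\binom{a_j}{j-1}$, and the largest $x$ with $\partial_{k+1}(x)\leq m$ is $\sum_j\binom{a_j}{j+1}$. The function $\partial_k$ is non-decreasing, and we have the standard relations
\begin{align}
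\partial_{k+1}\Bigl(\binom a{k+1}+y\Bigr)&=\binom ak+\partial_k(y) &&\Bigl(a>k,\ 0\leq y\leq\binom ak\Bigr),\label{E:cascade}\\
\partial_{k+1}(x+y)&\leq\max\{\partial_{k+1}(x),y\}+\partial_k(y) &&(x,y\geq0).\label{E:cone}
\end{align}
For~\eqref{E:cone}, take the first $x$ $(k+1)$-sets, together with the sets formed by adding one new point to the first $y$ $k$-sets.

Our first lemma collects known additivity properties of the colex order (compare~\cite[Chapter~8]{Eng}); we include a proof.

\begin{lemma}\label{L:transfer}
Let $k\geq2$, let $a,x,y$ be non-negative integers, and let $M=\binom ak\leq x+y$. If $M\leq\min\{x,y\}$ or $M\geq\max\{x,y\}$, then
\[ \partial_k(x)+\partial_k(y)\geq\partial_k(M)+\partial_k(x+y-M). \]
The inequality is strict if $M=0$ and $x,y>0$.
\end{lemma}

\begin{proof}
Suppose that $M=0$. We may assume that $x,y>0$. Take families of sizes $x$ and $y$ with least shadows, on disjoint ground sets, and identify a $(k-1)$-set in one shadow with a $(k-1)$-set in the other. This gives $x+y$ sets whose shadow has size $\partial_k(x)+\partial_k(y)-1$.

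Now let $M>0$, so that $a\geq k$. If $M\leq\min\{x,y\}$, take copies of the colex segments of sizes $x$ and $y$ whose ground sets meet exactly in $\{1,\ldots,a\}$. They share $M$ members and their shadows share $\binom a{k-1}=\partial_k(M)$ members, so their union gives the inequality.

If $M\geq\max\{x,y\}$, note that $\partial_{k+1}(\binom a{k+1})\leq M$. Applying~\eqref{E:cone} twice and then~\eqref{E:cascade}, we obtain
\[ M+\partial_k(x)+\partial_k(y)\geq\partial_{k+1}\Bigl(\binom a{k+1}+x+y\Bigr)=\binom{a+1}k+\partial_k(x+y-M). \]
The result follows since $\binom{a+1}k=M+\partial_k(M)$.
\end{proof}

Although $\partial_k$ is not concave, Lemma~\ref{L:transfer} is enough for the following majorization argument.

\begin{lemma}\label{L:stair}
Let $\ell\geq t\geq3$ and $k=t-1$. Let $1\leq x_1\leq\cdots\leq x_\ell$ be integers, and write $\Sigma_h=x_1+\cdots+x_h$. If $\Sigma_h\geq\binom ht$ for each $h<\ell$, then
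\[ \sum_{i=1}^\ell\partial_k(x_i)\geq\binom{\ell-1}k+\partial_k\Bigl(\Sigma_\ell-\binom{\ell-1}t\Bigr). \]
\end{lemma}

\begin{proof}
For $i<\ell$ put $y_i=\binom{i-1}k$, so that $y_1+\cdots+y_h=\binom ht$. We modify a vector $z$, initially equal to $x$, keeping its total fixed and preserving the inequalities
\begin{equation}\label{E:prefix}
z_1+\cdots+z_h\geq y_1+\cdots+y_h\qquad(h<\ell).
\end{equation}
Call an index $i<\ell$ \emph{high} if $z_i>y_i$, and \emph{low} if $z_i<y_i$.

If there is a low index, let $j$ be the first. By~\eqref{E:prefix} there is a high index $i<j$, and we move the amount $\min\{z_i-y_i,\,y_j-z_j\}$ from $z_i$ to $z_j$. No index before $j$ becomes low, and the sums in~\eqref{E:prefix} with $h\geq j$ do not change, so~\eqref{E:prefix} is preserved. If there is no low index but there is a high index $i$, we put $j=\ell$ and move $z_i-y_i$ from $z_i$ to $z_j$. Each move reduces the number of indices which are high or low. Hence we finish with $z_i=y_i$ for all $i<\ell$, and with $z_\ell=\Sigma_\ell-\binom{\ell-1}t$.

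No coordinate both gives and receives. Thus, just before any move,
\[ z_i\leq x_i\leq x_j\leq z_j. \]
The move either lowers $z_i$ to $y_i$ or raises $z_j$ to $y_j$. By Lemma~\ref{L:transfer}, with $M=y_i$ or $M=y_j$ respectively, it does not increase $\sum_h\partial_k(z_h)$. Since $x_1>0=y_1$, some move lowers $z_1$ to $0$, and that move decreases the sum strictly. Therefore
\[ \sum_{i=1}^\ell\partial_k(x_i)\geq1+\sum_{a=k}^{\ell-2}\binom a{k-1}+\partial_k\Bigl(\Sigma_\ell-\binom{\ell-1}t\Bigr). \]
The first two terms on the right add up to $\binom{\ell-1}k$.
\end{proof}

For a family $\cF$ and a set $A$, let $\cF_A$ denote the family of members of $\cF$ which meet $A$. The next lemma is the main step. It cannot be obtained just by applying the Kruskal--Katona theorem to $\cF_A$, since sets in the shadow of $\cF_A$ may miss $A$.

\begin{lemma}\label{L:removal}
Let $\cF$ be a family of $t$-sets, where $t\geq3$, and let $A$ be a non-empty subset of $\bigcup\cF$ with $|\cF_A|\leq\binom{|A|}t$. Then there is a non-empty set $B\subseteq A$ such that
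\[ |(\partial\cF)_B|\geq\partial_t(|\cF_B|). \]
\end{lemma}

\begin{proof}
Put $k=t-1$ and $a=|A|$. We order $A$ greedily. Given $v_1,\ldots,v_{i-1}$, let $\cF^i$ consist of the members of $\cF$ which avoid these points. Choose $v_i$ to be a remaining point of $A$ which lies in the fewest members of $\cF^i$, and let $m_i$ be this number. Let $\sigma_i$ be the number of sets in $\partial\cF$ which contain $v_i$ and avoid $v_1,\ldots,v_{i-1}$. For $J\subseteq\{1,\ldots,a\}$ write $m(J)=\sum_{i\in J}m_i$ and $\sigma(J)=\sum_{i\in J}\sigma_i$. If $J=\{1,\ldots,h\}$ and $B=\{v_1,\ldots,v_h\}$, then
\begin{equation}\label{E:count}
m(J)=|\cF_B|\qquad\mbox{and}\qquad\sigma(J)=|(\partial\cF)_B|.
\end{equation}

We need two inequalities:
\begin{equation}\label{E:two}
\sigma_i\geq\partial_k(m_i)\quad(i\geq1),\qquad\qquad m_{i-1}\leq m_i+\sigma_i\quad(i\geq2).
\end{equation}
For the first, consider the $m_i$ sets $F\setminus\{v_i\}$ with $v_i\in F\in\cF^i$. Adding $v_i$ to any set in their shadow gives a set counted by $\sigma_i$. For the second, the choice of $v_{i-1}$ shows that $v_i$ lies in at least $m_{i-1}$ members of $\cF^{i-1}$. Exactly $m_i$ of these avoid $v_{i-1}$, and deleting $v_{i-1}$ from the others gives distinct sets counted by $\sigma_i$.

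Call a non-empty set $J\subseteq\{1,\ldots,a\}$ \emph{ample} if
\[ \sigma(J)\geq\partial_t(m(J))\qquad\mbox{and}\qquad\sigma(J)\geq m_i+\sigma_i\ \mbox{ for each }i\in J. \]

\noindent{\bf Claim:} There is an ample set.
\medskip

Assuming the claim, let $J$ be a maximal ample set. Suppose that $i\in J$, $i\geq2$ and $i-1\notin J$, and put $J'=J\cup\{i-1\}$. By~\eqref{E:two} we have $m_{i-1}\leq m_i+\sigma_i\leq\sigma(J)$, so $\sigma(J')\geq m_{i-1}+\sigma_{i-1}$. Also, by~\eqref{E:cone} and~\eqref{E:two},
\[ \partial_t(m(J'))\leq\max\{\partial_t(m(J)),m_{i-1}\}+\partial_k(m_{i-1})\leq\sigma(J)+\sigma_{i-1}=\sigma(J'). \]
Thus $J'$ is ample, a contradiction. Hence $J=\{1,\ldots,h\}$ for some $h\geq1$, and the lemma follows from~\eqref{E:count}.

We now prove the claim. If some $m_i$ is $0$ then $\{i\}$ is ample, so assume that all the $m_i$ are positive. List them in non-decreasing order as $x_1,\ldots,x_a$, and write $\Sigma_h=x_1+\cdots+x_h$. Since $\Sigma_a=|\cF_A|\leq\binom at$, there is a least $j\geq1$ with $\Sigma_j\leq\binom jt$. As $\Sigma_j\geq j$, we have $j\geq t+1$. By minimality $\Sigma_{j-1}>\binom{j-1}t$, and so
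\begin{equation}\label{E:last}
0<x_j<\Sigma_j-\binom{j-1}t\leq\binom{j-1}k.
\end{equation}
Let $J$ be the set of indices corresponding to $x_1,\ldots,x_j$. By~\eqref{E:two}, Lemma~\ref{L:stair} with $\ell=j$, and~\eqref{E:cascade},
\[ \sigma(J)\geq\binom{j-1}k+\partial_k\Bigl(\Sigma_j-\binom{j-1}t\Bigr)=\partial_t(\Sigma_j)=\partial_t(m(J)). \]
Next, $\Sigma_{j-1}-\binom{j-2}t>\binom{j-2}k$. So Lemma~\ref{L:stair} with $\ell=j-1$ shows that, for each $i\in J$,
\[ \sigma(J)-\sigma_i\geq\sum_{h=1}^{j-1}\partial_k(x_h)\geq\binom{j-2}k+\binom{j-2}{k-1}=\binom{j-1}k. \]
By~\eqref{E:last} this exceeds $x_j\geq m_i$. Thus $J$ is ample.
\end{proof}

The other ingredient is due to Chase~\cite{Chase} for $t=3$ and to Chao and Dong~\cite[Lemma~2]{CD} in general. It states that, if $t\geq3$ and $T_v$ is the set of $t$-cliques of a graph $H$ which meet the closed neighbourhood of $v$, then
\begin{equation}\label{E:CD}
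\sum_{v\in V(H)}|T_v|\leq\sum_{v\in V(H)}\binom{\deg(v)+1}t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:shadow}]
Let $M=\binom Dt$, and define $\Phi(pM+b)=p\binom D{t-1}+\partial_t(b)$ for $0\leq b\leq M$. This is consistent, since $\partial_t(M)=\binom D{t-1}$. We have
\begin{equation}\label{E:subadd}
\Phi(m+x)\leq\Phi(m)+\partial_t(x)\qquad(m\geq0,\ 0\leq x\leq M).
\end{equation}
Indeed, write $m=pM+b$ with $0\leq b<M$. By Lemma~\ref{L:transfer}, the sum $\partial_t(b)+\partial_t(x)$ is at least $\partial_t(b+x)$; and if $b+x>M$ it is also at least $\partial_t(M)+\partial_t(b+x-M)$.

We show that $|\partial\cF|\geq\Phi(|\cF|)$ by induction on $|\cF|$, the empty family being trivial. Let $H$ be the graph on $\bigcup\cF$ in which two points are adjacent when some member of $\cF$ contains both. The members of $\cF$ are cliques of $H$, and each closed neighbourhood in $H$ has at most $D$ points. By~\eqref{E:CD}, some closed neighbourhood $A$ satisfies $|\cF_A|\leq\binom{|A|}t\leq M$. Take $B\subseteq A$ as in Lemma~\ref{L:removal}, so that $1\leq|\cF_B|\leq M$. The family $\cF'=\cF\setminus\cF_B$ is $D$-bounded, and no set in its shadow meets $B$. Hence, by induction and~\eqref{E:subadd},
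\[ |\partial\cF|\geq|\partial\cF'|+|(\partial\cF)_B|\geq\Phi(|\cF'|)+\partial_t(|\cF_B|)\geq\Phi(|\cF|).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
First let $t=s+1$. Put $R=\sum_j\binom{a_j}j$ and $R^+=\sum_j\binom{a_j}{j+1}$. Then $R^+$ is the largest $x$ with $\partial_t(x)\leq R$. Since $R<\binom Ds$, we have $R^+<\binom Dt$. If $G$ had $p\binom Dt+R^++1$ distinct independent $t$-sets, then Theorem~\ref{T:shadow} applied to them would give
\[ i_s(G)\geq p\binom Ds+\partial_t(R^++1)>N, \]
a contradiction.

The terms of $R^+$ which vanish are those with $a_j=j$. They come at the end of the sum, and they still vanish when their lower indices are increased. Once they are omitted, $p\binom D{s+1}+R^+$ has the form~\eqref{E:expansion} with $s+1$ in place of $s$. The theorem follows by induction on $t-s$.
\end{proof}

For the remaining proofs we abbreviate $K(n,d)$ and $K^*(n,d)$ to $K$ and $K^*$.

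\begin{lemma}\label{L:weights}
Let $3\leq t\leq D$, and let $c_2,\ldots,c_D$ be real numbers with $c_2<0$, with $c_j\leq0$ for $j<t$, and with $c_j\geq0$ for $j\geq t$. Put
\[ c(G)=\sum_{j=2}^Dc_ji_j(G),\qquad\psi(a)=\sum_{j=2}^Dc_j\binom aj, \]
and suppose that $\psi(D)>0$. Then $c(G)\leq\max\{c(K^*),c(K)\}$ for all $G\in\cG_n(d)$. If $r\leq1$ or $\psi(r)<0$, then $K^*$ is the only graph in $\cG_n(d)$ which maximizes $c$.
\end{lemma}

\begin{proof}
Note that $c(K^*)=q\psi(D)$ and $c(K)=q\psi(D)+\psi(r)$. Write $i_t(G)=p\binom Dt+b$ with $0\leq b<\binom Dt$. By~\eqref{E:chase}, either $p<q$, in which case we put $a=D$; or $p=q$ and $b\leq\binom rt$, in which case we put $a=r$. Write $b=\theta\binom at$, taking $\theta=0$ if $b=0$. Then $0\leq\theta\leq1$, and $\theta<1$ if $p<q$.

For $3\leq j\leq D$ and $0\leq\eta\leq1$, provided that $\eta=0$ or $j\leq a$, we have
\begin{equation}\label{E:down}
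i_j(G)\geq p\binom Dj+\eta\binom aj\ \Longrightarrow\ i_{j-1}(G)\geq p\binom D{j-1}+\eta\binom a{j-1}.
\end{equation}
To see this, apply Theorem~\ref{T:shadow} with remainder $x=\lceil\eta\binom aj\rceil$. If $x>0$, the first $x$ $j$-sets in colex order lie in $\{1,\ldots,a\}$, and double counting gives $\partial_j(x)\geq x\binom a{j-1}/\binom aj$.

By~\eqref{E:down} we have $i_j(G)\geq p\binom Dj+\theta\binom aj$ for $2\leq j\leq t$. For $t\leq j\leq D$ we have instead $i_j(G)\leq p\binom Dj+\theta\binom aj$. Indeed, suppose that this fails for some $j>t$. Then $j\leq a$ and $i_j(G)\geq p\binom Dj+\eta\binom aj$ for some $\eta\in(\theta,1]$; here we use $\theta<1$ if $p<q$, and~\eqref{E:chase} if $p=q$. Repeated use of~\eqref{E:down} now contradicts the definition of $\theta$. Therefore
\[ c(G)\leq p\psi(D)+\theta\psi(a). \]
The right side is less than $q\psi(D)$ if $p<q$, and is $q\psi(D)+\theta\psi(r)$ if $p=q$. This proves the first assertion.

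Suppose that $r\leq1$ or $\psi(r)<0$, and that $c(G)\geq q\psi(D)$. Then $p=q$ and $\theta=0$, so $i_t(G)=q\binom Dt$; and since $c_2<0$, also $i_2(G)=q\binom D2$. Thus $\binom t2i_t(G)=\binom{D-2}{t-2}i_2(G)$. In the complement of $G$ the ends of an edge have at most $D-2$ common neighbours, so by double counting they always have exactly $D-2$. Hence adjacent vertices in the complement have the same closed neighbourhood, of size $D$. Its components are therefore copies of $K_D$ and $K_1$, with $q$ of the former, and $G$ is $K^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
It is equivalent to maximize the odds
\[ \omega(G)=\sum_{j\geq t}i_j(G)\Big/\sum_{j<t}i_j(G). \]
Put $L(a)=\sum_{j\geq t}\binom aj$ and $S(a)=\sum_{j=2}^{t-1}\binom aj$, so that
\[ \omega(K^*)=\frac{qL(D)}{1+n+qS(D)},\qquad\omega(K)=\frac{qL(D)+L(r)}{1+n+qS(D)+S(r)}. \]
Let $\rho$ be the larger of these two numbers. The ratio $L(a)/S(a)$ vanishes for $2\leq a<t$. It is non-decreasing for $a\geq t$, as we see on dividing both sums by $\binom at$. Hence $0<\rho<L(D)/S(D)$.

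Apply Lemma~\ref{L:weights} with $c_j=-\rho$ for $j<t$ and $c_j=1$ for $j\geq t$, so that $\psi=L-\rho S$. Since $c(G)-\rho(1+n)$ has the same sign as $\omega(G)-\rho$, we find that $\omega(G)\leq\rho$ for all $G\in\cG_n(d)$. Moreover, $K^*$ is the unique maximizer if $r\leq1$ or
\begin{equation}\label{E:need}
L(r)/S(r)<\omega(K^*),
\end{equation}
since~\eqref{E:need} gives $\rho=\omega(K^*)$ and $\psi(r)<0$.

Now~\eqref{E:need} is trivial for $2\leq r<t$. So put $e=D-1$ and assume that $t\leq r\leq e$. Since $1+n\leq(q+1)D\leq2qD$, it suffices to have
\[ \frac{L(e)}{S(e)}<\frac{L(D)}{2D+S(D)}. \]
With $\beta=\binom e{t-1}$ we have $L(D)=2L(e)+\beta$ and $S(D)=2S(e)+e-\beta$. Also $L(e)+S(e)=2^e-e-1$. So the last inequality is equivalent to
\begin{equation}\label{E:check}
(3e+2)L(e)<\beta\,(2^e-e-1).
\end{equation}
For fixed $e$, the ratio $L(e)/\beta$ is non-increasing in $t$, by the log-concavity of binomial coefficients. Thus if~\eqref{E:check} holds for one value of $t$, it holds for all larger $t\leq e$. For $t=3$ and $e\geq8$ it holds because $\binom e2\geq3e+2$. For $(e,t)=(3,3)$, $(4,4)$, $(5,4)$, $(6,3)$, $(7,3)$ it reads
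\[ 11<12,\quad14<44,\quad102<260,\quad840<855,\quad2277<2520. \]

This leaves $t=3$ with $D\in\{5,6\}$. Here $L(r)/S(r)$ equals $1/3$, $5/6$, $8/5$ for $r=3,4,5$. If $q\geq2$, then $\omega(K^*)\geq32/35$ for $D=5$ and $\omega(K^*)\geq7/4$ for $D=6$, so~\eqref{E:need} holds. If $q=1$, the corresponding bounds are $4/5$ and $14/9$, with equality when $r=D-1$. So~\eqref{E:need} holds for $r\leq D-2$, while the strict reverse inequality holds for $r=D-1$. These last two cases are $(n,d)=(9,4)$ and $(11,5)$, and in them $\rho=\omega(K)>\omega(K^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mean}]
Let
\[ \mu=\E X(K^*)=\frac{qD2^{D-1}+r}{q(2^D-1)+r+1}. \]
Since $D\geq7$,
\[ \frac D2-\mu=\frac{(r+1-q)D/2-r}{q(2^D-1)+r+1}\leq2^{-D}\binom{D-1}2\leq\frac{15}{128}. \]
In particular $3<\mu<D$. We use Lemma~\ref{L:weights} with $c_j=j-\mu$ and $t=\lceil\mu\rceil$. For every $G\in\cG_n(d)$, the difference $\E X(G)-\mu$ has the same sign as $c(G)-\mu-(\mu-1)n$. Taking $G=K^*$ shows that $\psi(D)>0$.

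It remains to check that $\psi(r)<0$ when $r\geq2$. This says that the subsets of an $r$-set with at least two elements have average size less than $\mu$. That average is
\[ \frac r2+\binom r2\Big/(2^r-r-1). \]
It is less than $3$ for $2\leq r\leq5$. For $6\leq r\leq D-1$ it is at most $\frac{D-1}2+\frac{15}{57}<\frac D2-\frac{15}{128}\leq\mu$.
\end{proof}

Finally, suppose that an independent set $I$ is chosen with probability proportional to $\lambda^{|I|}$, where $\lambda>0$. The proof that $\omega(G)\leq\rho$ applies unchanged once each term of size $j$ is multiplied by $\lambda^j$. Thus, for all $n$, $d$, $\lambda$ and $t\geq3$, one of $K^*(n,d)$ and $K(n,d)$ maximizes $\pr(|I|\geq t)$ over $\cG_n(d)$.

\end{document}
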